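# A short proof of the Chapdelaine–Kučera annihilation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a cyclic $p$-extension of an imaginary quadratic field. Chapdelaine and Kučera enlarge the group of elliptic units of $L$ by extracting roots with group ring exponents, and use the enlarged group to annihilate the $p$-class group of $L$. We give a short, complete proof of their theorem. Each root is obtained as a coefficient of a quotient of a resolvent. The proof needs no Sinnott module, homological algebra, index formula or basis of the unit group, and it quotes no annihilation theorem.

## 1. The theorem

### Setting

Let $K$ be an imaginary quadratic field with class number $h$ and group of roots of unity $\mu_K$, and let $p\nmid h$ be an odd prime. Let $L/K$ be cyclic of degree $p^k$ with group $\Gamma=\langle\sigma\rangle$. Assume that $p$ is unramified in $L/\mathbb Q$, and that $s\ge2$ primes $\wp_1,\dots,\wp_s$ ramify in $L/K$. Put $E=\mathcal O_L^\times$. A subscript $p$ denotes the Sylow $p$-subgroup.

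Let $t_j$ be the ramification index of $\wp_j$ and $n_j$ the index of its decomposition group, which is therefore $\langle\sigma^{n_j}\rangle$. Let $L_i$ be the subfield of degree $p^i$ over $K$. Since $p\nmid h$, some prime ramifies in $L_1/K$, and it is totally ramified in $L/K$. So we can number the primes in such a way that
$$t_1=p^k,\qquad 1=n_1\le n_2\le\dots\le n_s=:n.$$
For $1\le i\le k$, the set $M_i=\{j: t_j>p^{k-i}\}$ indexes the primes ramified in $L_i/K$. The ramification is tame, so $L_i/K$ has conductor $\mathfrak m_i=\prod_{j\in M_i}\wp_j$. Put $\mathfrak m=\mathfrak m_k$.

### Elliptic numbers

Let $\mathfrak n\ne(1)$ be a squarefree ideal of $\mathcal O_K$, with ray class field $K(\mathfrak n)$ and Robert–Ramachandra invariant $\varphi_{\mathfrak n}\in K(\mathfrak n)^\times$ [O, Definition 2]. Let $f_{\mathfrak n}$ be the least positive integer in $\mathfrak n$, and $w_{\mathfrak n}$ the number of elements of $\mu_K$ congruent to $1$ modulo $\mathfrak n$. For $K\subseteq F\subseteq K(\mathfrak n)$ and a positive multiple $e$ of $f_{\mathfrak n}$, put
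$$\eta_e(F,\mathfrak n)=\mathrm N_{K(\mathfrak n)/F}(\varphi_{\mathfrak n})^{e|\mu_K|/(f_{\mathfrak n}w_{\mathfrak n})}.$$
By definition these numbers are norm compatible in $F$. We use three classical facts about them (see [Ro] and [O], in particular [O, Corollary 2 and Proposition 3]).

* **(E1)** The number $\eta_e(F,\mathfrak n)$ is a unit if $\mathfrak n$ is not prime. In every case $\eta_e(F,\mathfrak n)^{1-g}$ is a unit for $g\in\operatorname{Gal}(F/K)$.
* **(E2)** If $F\subseteq K(\mathfrak n)$, $\mathfrak p\nmid\mathfrak n$ is prime and $f_{\mathfrak{np}}\mid e$, then $\eta_e(F,\mathfrak{np})=\eta_e(F,\mathfrak n)^{1-\mathrm{Fr}_{\mathfrak p}^{-1}}$.
* **(E3)** If a character $\chi$ of $\operatorname{Gal}(F/K)$ has conductor $\mathfrak n$, then $\sum_g\chi(g)\log|\eta_e(F,\mathfrak n)^g|\ne0$.

The last is Kronecker's limit formula together with $L(1,\chi)\neq0$.

### Statement

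Put $f=f_{\mathfrak m}$ and $\eta_i=\eta_f(L_i,\mathfrak m_i)$. If $M_i=\{1\}$, put $\alpha_i=\eta_i^{1-\sigma}$. Otherwise let $\alpha_i\in L_i^\times$ be the element whose norm to the decomposition field of $\wp_{\max M_i}$ in $L_i/K$ is $1$ and which satisfies
$$\alpha_i^{y_i}=\eta_i,\qquad y_i=\prod_{j\in M_i,\ 1<j<\max M_i}(1-\sigma^{n_j}).$$
We prove in Section 2 that $\alpha_i$ exists, is unique and is a unit. Let $\overline{\mathcal C}\subseteq E$ be the $\mathbb Z[\Gamma]$-module generated by $\mu_K$ and $\alpha_1,\dots,\alpha_k$.

This is the group of [CK, Definition 13]. There the factors of $y_i$ are written $1-\sigma^{c_jn_j}$ with certain $c_j$ prime to $p$. The two versions of $y_i$ divide each other, so by uniqueness the two versions of $\alpha_i$ generate the same module.

**Theorem A** (Chapdelaine–Kučera [CK, Theorem 27]). *Define $r$ by $p^{k-r}=\max\{t_j:n_j=n\}$. Then $E/\overline{\mathcal C}$ is finite, and*
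$$\operatorname{Ann}_{\mathbb Z[\Gamma]}\bigl((E/\overline{\mathcal C})_p\bigr)\subseteq\operatorname{Ann}_{\mathbb Z[\Gamma]}\bigl((1-\sigma^{p^r})\operatorname{Cl}(L)_p\bigr).$$

Write $\alpha=\alpha_k$, $\eta=\eta_k$, $y=y_k$ and $N=\sum_{g\in\langle\sigma^n\rangle}g$, so that $\alpha^y=\eta$ and $\alpha^N=1$. We deduce Theorem A from the following statement.

**Theorem B.** *For every $\mathbb Z[\Gamma]$-linear map $z:E\to\mathbb Z[\Gamma]$, the element $z(\alpha)$ annihilates $\operatorname{Cl}(L)_p$.*

### Earlier work and what is new

The method of annihilating class groups by units is due to Thaine [T] and Rubin [Ru]. Greither and Kučera [GK1] refined it over $\mathbb Q$ by extracting roots of circular units. Burns and Hayward [BH] showed that an early form of that result also follows from the equivariant Tamagawa number conjecture. Theorem A is due to Chapdelaine and Kučera, and Stucky [St] carried their argument over to function fields.

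The simplest previous proof known to me is the one in [CK]. It identifies the elliptic numbers of a genus field with a modified Sinnott module, using index formulas of Oukhaba and Sinnott. It then extracts roots twice, using the theory of linear forms on that module [GK2], the vanishing of Ext groups and a comparison of two Sinnott modules. An explicit $\mathbb Z$-basis of $\overline{\mathcal C}$ and a modified Thaine–Rubin theorem finish the argument, with proofs to be adapted from [GK1].

The present proof differs in three ways.

1. One elementary recursion (Lemma 2) replaces all the machinery of root extraction. It yields a single proposition that supplies every root we need.
2. The basis of $\overline{\mathcal C}$ is replaced by one norm computation and a comparison of ranks.
3. The Thaine–Rubin step is proved directly, with no theory of semispecial numbers. Composing $z$ with $1-\sigma$ makes the required splitting of the $\wp_j$ automatic.

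We also do not need the hypothesis of [CK] that the rational primes below the $\wp_j$ are unramified in $K$. Besides (E1)–(E3) we use only textbook algebraic number theory, including class field theory and Chebotarev's theorem. The exact index $[E:\overline{\mathcal C}]$, a separate result of [CK], is neither used nor reproved.

Several ideas are borrowed. The resolvents and the inclusion–exclusion in Section 2 are modelled on Darmon [D] (see also [Sa, Proposition 3.6]), where the conclusion concerns a power of the augmentation ideal. Section 3 follows the strategy of [T], [Ru] and [GK1]. Its congruence is proved by Rubin's device of a second auxiliary prime, as in [CK, Proposition 21].

## 2. Extracting roots

For a finite group $D$, put $N_D=\sum_{g\in D}g$.

**Lemma 1.** *Let $d_1,\dots,d_\nu$ be elements of a finite abelian group $\Delta$, and let $D$ be a subgroup of every $\langle d_j\rangle$. Then $|D|^\nu$ lies in the ideal of $\mathbb Z[\Delta]$ generated by $N_D$ and $\prod_j(1-d_j)$.*

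*Proof.* Each $1-d_j$ divides $|D|-N_D$, so their product divides $(|D|-N_D)^\nu$. ∎

For an abelian group $A$, write $A[G]=A\otimes_{\mathbb Z}\mathbb Z[G]$, with $\mathbb Z[G]$ acting on the second factor.

Let $G=T_0\times T_1\times\dots\times T_\nu$ be a finite abelian group and $I=\{1,\dots,\nu\}$. For $J\subseteq I$, put $G_J=T_0\times\prod_{j\in J}T_j$. The projection $G\to G_J$ induces maps $\operatorname{pr}_J$ on $\mathbb Z[G]$ and $A[G]$, and $\operatorname{pr}_J(\rho x)=\operatorname{pr}_J(\rho)\operatorname{pr}_J(x)$. We regard $A[G_J]$ as a subgroup of $A[G]$, and write $J-j$ for $J\setminus\{j\}$.

**Lemma 2.** *Suppose that $P_j\in\mathbb Z[G]$ and $\theta_J\in A[G_J]$ satisfy*
$$\operatorname{pr}_{J-j}(\theta_J)=\operatorname{pr}_{J-j}(P_j\theta_{J-j})\qquad(j\in J\subseteq I).$$
*Let $\mathfrak a_j$ be the ideal of $\mathbb Z[G]$ generated by $P_j$ and all $g-1$ with $g\in T_j$. Then $\theta_I\in\mathfrak a_1\cdots\mathfrak a_\nu A[G]$.*

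*Proof.* Put $P_J=\prod_{j\in J}P_j$. Define $b_J\in A[G_J]$ recursively by
$$\theta_J=\operatorname{pr}_J\Bigl(\sum_{J'\subseteq J}P_{J\setminus J'}\,b_{J'}\Bigr).\tag{1}$$
We claim that $\operatorname{pr}_{J-j}(b_J)=0$ for $j\in J$. Apply $\operatorname{pr}_{J-j}$ to (1). By (1) for $J-j$, the terms with $j\notin J'$ add up to $\operatorname{pr}_{J-j}(P_j\theta_{J-j})$, which cancels the left side. The terms with $j\in J'\ne J$ vanish by induction, since $\operatorname{pr}_{J-j}(b_{J'})=\operatorname{pr}_{J'-j}(b_{J'})$. Only $\operatorname{pr}_{J-j}(b_J)$ remains, which proves the claim.

Hence $b_J$ is fixed by the operator $\prod_{j\in J}(1-\operatorname{pr}_{J-j})$. For $g_j\in T_j$, this operator acts by
$$a\otimes g_0\prod_{j\in J}g_j\ \longmapsto\ a\otimes g_0\prod_{j\in J}(g_j-1).$$
So $b_J\in\bigl(\prod_{j\in J}\mathfrak a_j\bigr)A[G]$. Now use (1) with $J=I$. ∎

**Proposition 3.** *Let $\mathfrak n=\mathfrak p_0\mathfrak p_1\cdots\mathfrak p_\nu$, with $\nu\ge1$, be a product of distinct primes not dividing $p$, and let $f_{\mathfrak n}\mid e$. Let $F\subseteq K(\mathfrak n)$ be a $p$-extension of $K$ with group $\Delta$. Suppose that the decomposition groups of $\mathfrak p_1,\dots,\mathfrak p_\nu$ in $\Delta$ are cyclic and nested:*
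$$\langle d_1\rangle\supseteq\dots\supseteq\langle d_\nu\rangle=:D.$$
*Put $Y=\prod_{j=1}^{\nu-1}(1-d_j)$. Then there is a unique $\xi\in F^\times$ with*
$$\xi^Y=\eta_e(F,\mathfrak n),\qquad \xi^{N_D}=1,$$
*and $\xi$ is a unit.*

*Proof.* For $J\subseteq I$, put $\mathfrak n_J=\mathfrak p_0\prod_{j\in J}\mathfrak p_j$, and let $K_J$ be the maximal $p$-extension of $K$ in $K(\mathfrak n_J)$. Since $p\nmid h|\mu_K|$, class field theory identifies $\operatorname{Gal}(K_J/K)$ with the $p$-part of $(\mathcal O_K/\mathfrak n_J)^\times$. Thus $G=\operatorname{Gal}(K_I/K)$ is the direct product of the inertia groups $T_0,\dots,T_\nu$, and restriction to $K_J$ is the projection onto $G_J$.

Take $A=K_I^\times$. It has no $p$-torsion, because $p$ is unramified in $K_I$. For any field $F'$ between $K$ and $K_I$, define the resolvent of $x\in F'^\times$ by
$$\Theta_{F'}(x)=\sum_{g\in\operatorname{Gal}(F'/K)}x^{g^{-1}}\otimes g\ \in A[\operatorname{Gal}(F'/K)].$$
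The map $\Theta_{F'}$ is injective and linear over the group ring. Restricting automorphisms to a subfield $F''$ sends $\Theta_{F'}(x)$ to $\Theta_{F''}(\mathrm N_{F'/F''}x)$.

Let $\lambda_j\in G$ be a Frobenius element of $\mathfrak p_j$. By (E2), Lemma 2 applies to
$$\theta_J=\Theta_{K_J}\bigl(\eta_e(K_J,\mathfrak n_J)\bigr),\qquad P_j=1-\lambda_j^{-1}.$$
Both $\lambda_j$ and $T_j$ map into $\langle d_j\rangle$, so $\mathfrak a_j$ maps into $(1-d_j)\mathbb Z[\Delta]$. Restricting to $F$, we obtain $W\in(1-d_\nu)A[\Delta]$ with
$$YW=\Theta_F(\eta_e(F,\mathfrak n)),\qquad N_DW=0.\tag{2}$$
As $A[\Delta]$ has no $p$-torsion, Lemma 1 shows that (2) has only one solution in $A[\Delta]$.

Now let $g\in G$ act on $A[\Delta]$ by $a\otimes\gamma\mapsto a^g\otimes g^{-1}\gamma$. This action is $\mathbb Z[\Delta]$-linear. An element $\sum a_\gamma\otimes\gamma$ is invariant exactly when $a_{g^{-1}\gamma}=a_\gamma^g$ for all $g$ and $\gamma$, that is, when $a_1\in F^\times$ and the element equals $\Theta_F(a_1)$. The right sides of (2) are invariant, so by uniqueness $W$ is invariant. Hence $W=\Theta_F(\xi)$ for some $\xi\in F^\times$, and (2) says that $\xi$ is the unique solution of the required equations.

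By Lemma 1, a power of $\xi$ lies in $\eta_e(F,\mathfrak n)^{\mathbb Z[\Delta]}$. So $\xi$ is a unit by (E1). ∎

Taking $F=L_i$, $\mathfrak n=\mathfrak m_i$, $e=f$ and $\mathfrak p_0=\wp_1$ gives the units $\alpha_i$ of Section 1. We also record the following case of Lemma 1:
$$p^{ks}\in\bigl(N,\ (1-\sigma)^2y\bigr)\subseteq\mathbb Z[\Gamma].\tag{3}$$
In particular, an element of $L^\times$ killed by both $N$ and $(1-\sigma)^2y$ equals $1$.

## 3. Proof of Theorem B

Fix $z$ and a class $\mathfrak c\in\operatorname{Cl}(L)_p$. Put $m=p^{ks}|\operatorname{Cl}(L)_p|$, and let $\zeta$ be a primitive $m$-th root of unity.

For any prime $\mathfrak p$ of $K$ whose norm is $1$ modulo $m$, the class field theory used above gives a cyclic extension $K[\mathfrak p]\subseteq K(\mathfrak p)$ of degree $m$ over $K$. It is totally ramified at $\mathfrak p$ and unramified elsewhere. A principal ideal $(\pi)$ has trivial Artin symbol in $K[\mathfrak p]/K$ if $\pi$ is a nonzero $m$-th power modulo $\mathfrak p$.

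### Step 1. Two auxiliary primes

Since $p$ is unramified in $L$, the extension $L(\zeta)/L$ is totally ramified above $p$, and $\operatorname{Gal}(L(\zeta)/K)=\Gamma\times(\mathbb Z/m)^\times$. Choose a prime $\mathfrak l$ of $K$, of prime norm $\ell\nmid pf$, with Frobenius $(\sigma^{-1},1)$. Then $\ell\equiv1\pmod m$.

Let $z_1(u)$ be the coefficient of $1$ in $z(u)$, so that $z(u)=\sum_{g\in\Gamma}z_1(u^{g^{-1}})g$. Let $U\subseteq L^\times$ be the group of elements that are units outside $\mathfrak m$. As $U/E$ is free, $z_1$ extends to a homomorphism $U\to\mathbb Z$. Define
$$\psi(u)=z_1(u^{1-\sigma})\qquad(u\in U).$$
Note that $\psi$ vanishes on $U\cap K$.

Put $\Omega=L(\zeta,U^{1/m})$, and let $\iota\in\operatorname{Gal}(L(\zeta)/L)$ invert $\zeta$. Suppose that $u\in U$ equals $x^m$ with $x\in L(\zeta)$. Then $x^{g-1}\in\langle\zeta\rangle$ for all $g\in\operatorname{Gal}(L(\zeta)/L)$, so $x^{1+\iota}\in L$. Since $u^2=(x^{1+\iota})^m$ and $m$ is odd, $u\in U^m$. Kummer theory therefore gives
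$$\operatorname{Gal}(\Omega/L(\zeta))=\operatorname{Hom}(U,\langle\zeta\rangle).$$
This group has odd order and $\iota$ acts on it by inversion. So $L(\zeta)$ is the maximal abelian subextension of $\Omega/L$.

Let $H$ be the Hilbert $p$-class field of $L$. The extension $HK[\mathfrak l]/L$ is abelian and unramified above $p$, so $HK[\mathfrak l]\cap\Omega=L$. Ramification at $\mathfrak l$ shows that $H\cap LK[\mathfrak l]=L$ and $L\cap K[\mathfrak l]=K$. Hence
$$\operatorname{Gal}(\Omega HK[\mathfrak l]/L)=\operatorname{Gal}(\Omega/L)\times\operatorname{Cl}(L)_p\times\operatorname{Gal}(K[\mathfrak l]/K).$$
Consider an element whose three components are $u\mapsto\zeta^{\psi(u)}$, the class $\mathfrak c$, and a generator. By Chebotarev's theorem it is the Frobenius of a prime lying over some prime $\mathfrak Q$ of $L$ of prime norm $q\nmid pf\ell$. Let $\bar\zeta$ be the reduction of $\zeta$ at that prime, and put $\mathfrak q=\mathfrak Q\cap K$. Then:

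* **(a)** $\mathfrak q$ splits completely in $L$ and is inert in $K[\mathfrak l]$, and $q\equiv1\pmod m$;
* **(b)** the class of $\mathfrak Q$ has $p$-component $\mathfrak c$;
* **(c)** $\bar\zeta\in\mathbb F_q^\times$ has order $m$, and $u^{(q-1)/m}\equiv\bar\zeta^{\psi(u)}\pmod{\mathfrak Q}$ for all $u\in U$.

### Step 2. A root at level $\mathfrak q$

Put $F=LK[\mathfrak q]$. Then $\operatorname{Gal}(F/K)=\Gamma\times\langle\tau\rangle$, where $\Gamma$ fixes $K[\mathfrak q]$ and $\langle\tau\rangle=\operatorname{Gal}(F/L)$ is the inertia group of $\mathfrak q$.

A generator of $\wp_j^h$ lies in $U\cap K$, so by (c) it is an $m$-th power modulo $\mathfrak q$. As $p\nmid h$, the prime $\wp_j$ splits completely in $K[\mathfrak q]$. Its decomposition group in $F/K$ is therefore still $\langle\sigma^{n_j}\rangle$.

Put $e=fq\ell$ and $\hat\eta=\eta_e(F,\mathfrak{mq})$. Proposition 3, applied to the primes $\mathfrak q,\wp_1,\dots,\wp_s$ in this order, gives a unit $\beta$ of $F$ with
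$$\beta^{(1-\sigma)y}=\hat\eta,\qquad\beta^N=1.$$
By (E2) and (a) we have $\mathrm N_{F/L}\hat\eta=1$. Hence $\mathrm N_{F/L}\beta=1$ by (3).

### Step 3. A relation in the class group

Let $\mathfrak R$ be the prime of $F$ above $\mathfrak Q$. For a unit $x$ of $F$ with $x^m\equiv1$ modulo every prime above $\mathfrak q$, define
$$\operatorname{Log}x=\sum_{g\in\Gamma}a_g\,g\in(\mathbb Z/m)[\Gamma],\qquad\text{where } x^{g^{-1}}\equiv\bar\zeta^{a_g}\pmod{\mathfrak R}.$$
This map is $\mathbb Z[\Gamma]$-linear and depends only on the residues of $x$ above $\mathfrak q$. By (c),
$$\operatorname{Log}\bigl(u^{(q-1)/m}\bigr)=(1-\sigma)z(u)\qquad(u\in E).\tag{4}$$

The extension $F/L$ is totally and tamely ramified of degree $m$ at $\mathfrak R$. So we may choose the generator $\tau$ such that
$$x^{\tau-1}\equiv\bar\zeta^{\operatorname{ord}_{\mathfrak R}(x)}\pmod{\mathfrak R}\qquad(x\in F^\times).$$
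By Hilbert's Theorem 90, $\beta=b^{\tau-1}$ for some $b\in F^\times$. Thus $\operatorname{Log}\beta$ is defined, and its coefficients are $a_g=\operatorname{ord}_{\mathfrak R^g}(b)$.

The ideal $(b)$ is $\tau$-invariant because $\beta$ is a unit, and $F/L$ is unramified outside $\mathfrak q$. So $(b)=\mathfrak b\,\mathcal O_F\prod_g(\mathfrak R^g)^{a_g}$ for a fractional ideal $\mathfrak b$ of $L$. Taking norms gives
$$(\mathrm N_{F/L}b)=\mathfrak b^m\prod_{g\in\Gamma}(\mathfrak Q^g)^{a_g}.$$
Since $m$ kills $\operatorname{Cl}(L)_p$, property (b) shows that **$\operatorname{Log}\beta$ annihilates $\mathfrak c$.**

### Step 4. Comparing $\operatorname{Log}\beta$ with $z(\alpha)$

Put $L'=LK[\mathfrak l]$ and $F'=FK[\mathfrak l]$, and consider the units
$$u=\eta_e(F',\mathfrak{mql}),\qquad v=\eta_e(L',\mathfrak{ml}).$$
Work modulo an arbitrary prime of $F'$ above $\mathfrak q$. By (a), the residue field of $L$ and $F$ is $\mathbb F_q$, and that of $L'$ and $F'$ is $\mathbb F_{q^m}$. On residues, $\mathrm N_{F'/L'}$ is therefore the $m$-th power. The norms $\mathrm N_{F'/F}$ and $\mathrm N_{L'/L}$ are the $S$-th power, where $S=1+q+\dots+q^{m-1}$ is a multiple of $m$.

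On residues of $L'$, the automorphism $\mathrm{Fr}_{\mathfrak q}$ is the $q$-th power. On $F$ we have $\mathrm{Fr}_{\mathfrak l}^{-1}\in\sigma\langle\tau\rangle$, and $\tau$ acts trivially on residues. So (E2), applied to these three norms, gives
$$u^{mq}\equiv v^{q-1},\qquad u^S\equiv\hat\eta^{1-\sigma},\qquad v^S\equiv\eta^{q\ell(1-\sigma)}.$$
Consequently
$$\hat\eta^{q(1-\sigma)}\equiv(u^{mq})^{S/m}\equiv(v^S)^{(q-1)/m}\equiv\eta^{q\ell(1-\sigma)(q-1)/m}.$$
This holds at every prime above $\mathfrak q$, so we may apply $\operatorname{Log}$ to the two ends. Using (4), the equations $\hat\eta=\beta^{(1-\sigma)y}$ and $\eta=\alpha^y$, and $q\equiv\ell\equiv1\pmod m$, we find
$$(1-\sigma)^2y\,\bigl(\operatorname{Log}\beta-z(\alpha)\bigr)=0\quad\text{in }(\mathbb Z/m)[\Gamma].$$
The same difference is killed by $N$, because $\beta^N=\alpha^N=1$. By (3) it is killed by $p^{ks}$. Thus $z(\alpha)\equiv\operatorname{Log}\beta$ modulo $m/p^{ks}=|\operatorname{Cl}(L)_p|$, and Step 3 shows that $z(\alpha)$ annihilates $\mathfrak c$. ∎

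*Remark.* The Thaine–Rubin theorem in [CK, Theorem 25] requires $z$ to vanish modulo $m$ on $E\cap K^\times L^{\times m}$. Its application in the arXiv version of [CK] checks this only on $E\cap K^\times$. No such condition arises here, because $\psi$ contains the factor $1-\sigma$. That factor is cancelled in Step 4 by the additional $1-\sigma$ in the equation for $\beta$.

## 4. Proof of Theorem A

**Ranks.** A character $\chi$ of $\Gamma$ of order $p^i>1$ is a character of $\operatorname{Gal}(L_i/K)$ of conductor $\mathfrak m_i$. By (E3), the linear form $x\mapsto\sum_{g\in\Gamma}\chi(g)\log|x^g|$ is nonzero at $\eta_i^{1-\sigma}\in\overline{\mathcal C}$. So every nontrivial character of $\Gamma$ occurs in $\overline{\mathcal C}\otimes\mathbb C$. Since $E$ has rank $p^k-1$, each occurs exactly once, and $E/\overline{\mathcal C}$ is finite.

Put $\delta=1-\sigma^{p^r}$. It follows that $\overline{\mathcal C}^{\,\delta}$ and $\delta\mathbb Z[\Gamma]$ have the same rank.

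**The module $\overline{\mathcal C}^{\,\delta}$ is generated by $\alpha^\delta$.** The element $\delta$ kills $\mu_K$ and all $\alpha_i$ with $i\le r$. It suffices to show that $\alpha_i\in\alpha^{\mathbb Z[\Gamma]}$ for $i>r$.

For such $i$, the definition of $r$ shows that $M_i$ contains an index $j$ with $n_j=n$. Hence $n_{\max M_i}=n$ and $\alpha_i^N=1$. Put $P=\prod_{j\notin M_i}(1-\sigma^{n_j})$. If $M_i\neq\{1\}$, then $y_iP=y$. If $M_i=\{1\}$, then $n=1$ and $P=(1-\sigma)y$. In both cases $\eta_i^P=\alpha_i^y$.

On the other hand, (E2) gives
$$(\mathrm N_{L/L_i}\alpha)^y=\mathrm N_{L/L_i}\eta=\eta_i^{P'},\qquad P'=\prod_{j\notin M_i}(1-\mathrm{Fr}_{\wp_j}^{-1}).$$
For $j\notin M_i$, the elements $\mathrm{Fr}_{\wp_j}$ and $\sigma^{n_j}$ generate the same subgroup of $\operatorname{Gal}(L_i/K)$. So $P=\rho P'$ on $L_i$ for some $\rho\in\mathbb Z[\Gamma]$. The quotient $(\mathrm N_{L/L_i}\alpha)^\rho/\alpha_i$ is then killed by $y$ and by $N$, and equals $1$ by (3). This proves the claim.

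**Conclusion.** The map
$$\delta\mathbb Z[\Gamma]\longrightarrow\overline{\mathcal C}^{\,\delta},\qquad\rho\longmapsto\alpha^\rho,$$
is a surjection from a free abelian group onto a group of the same finite rank. It is therefore an isomorphism.

Let $\varkappa$ annihilate $(E/\overline{\mathcal C})_p$, and let $a$ be the prime-to-$p$ part of $[E:\overline{\mathcal C}]$. For $u\in E$ we have $u^{a\varkappa}\in\overline{\mathcal C}$, so there is a unique $z(u)\in\delta\mathbb Z[\Gamma]$ with
$$u^{a\varkappa\delta}=\alpha^{z(u)}.$$
The map $z$ is $\mathbb Z[\Gamma]$-linear and $z(\alpha)=a\varkappa\delta$. By Theorem B this element annihilates $\operatorname{Cl}(L)_p$. Since $p\nmid a$, so does $\varkappa(1-\sigma^{p^r})$. ∎
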